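\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\Fin}{{\rm Fin}}
\newcommand{\Zbb}{\Z[\beta,\beta^{-1}]}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}
\title{On periodic representations in algebraic bases\\ obtained by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider numeration systems whose base $\beta$ is an algebraic number of modulus greater than $1$. We give a short elementary proof that one finite set of integer digits provides eventually periodic representations for the whole field $\Q(\beta)$. This was shown by Baker, Mas\'akov\'a, Pelantov\'a and V\'avra under two conditions on $\beta$, and by V\'avra in general. Our proof rounds the coefficients of a single Laurent series and treats all bases alike. It also shows that the digits need not exceed half the length of the minimal polynomial of $\beta$.

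We include a short proof of the companion result that, for real $\beta$, such representations can all be weak greedy only if $|\beta|$ is a Pisot or a Salem number.
\end{abstract}

\section{Introduction}

By a theorem of Schmidt~\cite{Schmidt}, the greedy expansions of the positive elements of $\Q(\beta)$ are eventually periodic when the base $\beta$ is a Pisot number, and the only other bases for which this might happen are Salem numbers. Baker, Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{BMPV} dropped the greedy condition. For $\beta\in\C$, $|\beta|>1$, and a finite alphabet $\A$, they considered the set
$$
\Per_\A(\beta)=\Big\{\sum_{k\geq -L}a_k\beta^{-k} : L\in\Z,\ a_k\in\A,\ (a_k)\text{ eventually periodic}\Big\}
$$
and raised the following problem.

\smallskip
{\it Question:} For which $\beta$ can $\A$ be chosen so that $\Per_\A(\beta)$ is the field $\Q(\beta)$?
\smallskip

Their main result~\cite[Theorem 25]{BMPV} gives such an alphabet $\A\subset\Z$ for algebraic $\beta$ under two assumptions: no conjugate of $\beta$ has modulus $1$, and the leading coefficient of the minimal polynomial is invertible in $\Zbb$. The proof rests on the existence of parallel addition algorithms~\cite{FrPeSv}. Kala and V\'avra~\cite{KV} removed the second assumption, still using parallel addition. V\'avra~\cite{Vavra} then removed the first, and his proof is the simplest earlier one known to us. He embeds $\Q(\beta)$ in a product of archimedean and $\mathfrak p$-adic completions, constructs digits in $\Q(\beta)$ by a covering argument and weak approximation, and bounds the remainders at every place. A lemma from~\cite{BMPV} finally converts the digits to integers.

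In Theorem~\ref{t:main} we prove the result for all algebraic bases, with an explicit alphabet. The idea is that each $x\in\Q(\beta)$ has two easily found representations. One has small digits, which need not be integers. The other has periodic integer digits, which need not be small. Their difference is a multiple of the minimal polynomial, and rounding the quotient gives a representation with the merits of both. The argument uses no conjugates, valuations or addition algorithms. Its only tools are division of polynomials, the pigeonhole principle, and the fact that a subgroup of $\Z^d$ is free of rank at most $d$. Earlier appearances of the individual ingredients are credited in Section~\ref{s:comments}.

The second result of~\cite{BMPV} singles out Pisot and Salem numbers by means of weak greedy representations. It is independent of the first, and we reprove it as Theorem~\ref{t:wg}.

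\section{Representations of numbers}

Throughout, $\beta\in\C$ and $|\beta|>1$.

\begin{definition}
Let $\A\subset\C$ be a finite set with $0\in\A$. A $(\beta,\A)$-representation of $x$ is an equality $x=\sum_{k\geq-L}a_k\beta^{-k}$ with all $a_k\in\A$. We call it eventually $s$-periodic, where $s\geq1$, if $a_{k+s}=a_k$ for all large $k$.
\end{definition}

We encode digit strings as formal Laurent series $U=\sum_{k\geq-L}u_kX^{-k}$ with rational coefficients, and put $\|U\|=\sup_k|u_k|$. The length $\ell(g)$ of a Laurent polynomial $g\in\Q[X,X^{-1}]$ is the sum of the absolute values of its coefficients. If $\|U\|<\infty$, then the series $U(\beta)$ converges absolutely, and
\begin{equation}\label{eq:basic}
\|gU\|\leq\ell(g)\,\|U\|\,,\qquad (gU)(\beta)=g(\beta)\,U(\beta)\,.
\end{equation}
The series whose coefficients are eventually $s$-periodic are exactly those for which $(X^s-1)U$ is a Laurent polynomial. This class is closed under addition, under multiplication by Laurent polynomials, and under rounding every coefficient $u$ to the nearest integer $\lfloor u+\frac12\rfloor$.

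\section{Eventually periodic representations in algebraic bases}

In this section $\beta$ is algebraic of degree $d$, so that $\Q(\beta)=\Q[\beta]$. We begin with the representation having small digits.

\begin{lem}\label{l:small}
For every $x\in\Q(\beta)$ there is $R\in\Q[X,X^{-1}]$ with $R(\beta)=x$ and $\|R\|<\frac12$.
\end{lem}

\begin{proof}
Write $x$ as a finite sum of terms $r\beta^i$ with $r\in\Q$, $|r|<\frac12$, allowing exponents to repeat. By induction on the number of terms, it suffices to treat $x=R_0(\beta)+r\beta^i$ with $\|R_0\|<\frac12$. Choose $m\geq1$ so that all exponents in $R_0$ differ from $i$ by less than $m$. The powers of $\beta^m$ satisfy a non-trivial linear relation over $\Q$. Dividing it by a term whose coefficient is largest in absolute value, we obtain a finite sum
$$
1=\sum_{j\in\Z\setminus\{0\}}c_j\beta^{jm}\,,\qquad c_j\in\Q,\quad |c_j|\leq1\,.
$$
None of the exponents $i+jm$, $j\neq0$, occurs in $R_0$. Hence $R=R_0+\sum_{j\neq0}rc_jX^{i+jm}$ is as required.
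\end{proof}

The representation having integer digits will come from the next lemma, upon expanding $1/(\beta^s-1)$ as a geometric series.

\begin{lem}\label{l:period}
For every $x\in\Q(\beta)$ there is $s\geq1$ with $(\beta^s-1)x\in\Zbb$.
\end{lem}

\begin{proof}
Write $x=z/q$ with $z\in\Z[\beta]$ and an integer $q\geq1$. Let $\Gamma$ be the additive group generated by $1,\beta,\dots,\beta^{q^d}$. It is a finitely generated subgroup of $\Q(\beta)\cong\Q^d$, so it embeds in $\Z^d$, and $\Gamma/q\Gamma$ has at most $q^d$ elements. Two of the $q^d+1$ generators are therefore congruent, say $\beta^{i+s}-\beta^i=qw$ with $s\geq1$ and $w\in\Gamma\subset\Z[\beta]$. Then $(\beta^s-1)x=\beta^{-i}zw$.
\end{proof}

Let us see on an example how the two representations are combined.

\begin{example}
Take $\beta=\frac32$ and $x=\frac15$. Since $(\beta^2-1)x=7-3\beta^2$, the number $x$ is the value at $\beta$ of
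$$
U=\frac{7-3X^2}{X^2-1}=-3+4X^{-2}+4X^{-4}+\cdots.
$$
It is also the value of the constant $R=\frac15$. We have
$$
R-U=(2X-3)\big(\tfrac85X^{-1}+\tfrac{12}5X^{-2}+\tfrac85X^{-3}+\tfrac{12}5X^{-4}+\cdots\big)\,.
$$
Every coefficient of the last factor rounds to $2$, and
$$
U+(2X-3)(2X^{-1}+2X^{-2}+\cdots)=1-2X^{-1}+2X^{-2}-2X^{-3}+\cdots
$$
represents $\frac15$ with digits in $\{-2,\dots,2\}$.
\end{example}

The general case is no different.

\begin{thm}\label{t:main}
Let $\beta\in\C$, $|\beta|>1$, be an algebraic number with minimal polynomial $f\in\Z[X]$, and let
$$
\A=\{a\in\Z:|a|\leq\tfrac12\ell(f)\}\,.
$$
Then $\Per_\A(\beta)=\Q(\beta)$.
\end{thm}

\begin{proof}
Summing a geometric series gives $\Per_\A(\beta)\subset\Q(\beta)$. Conversely, let $x\in\Q(\beta)$. Take $R$ from Lemma~\ref{l:small} and $s$ from Lemma~\ref{l:period}, and write $(\beta^s-1)x=P(\beta)$ with $P\in\Z[X,X^{-1}]$. The Laurent polynomial $(X^s-1)R-P$ vanishes at $\beta$, so it equals $fH$ for some $H\in\Q[X,X^{-1}]$. Multiplying by $G=(X^s-1)^{-1}=\sum_{n\geq1}X^{-ns}$, we get
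$$
R=PG+f\cdot HG\,.
$$
Round the coefficients of $HG$ to the nearest integers. This gives $HG=N+E$, where $N$ has eventually $s$-periodic integer coefficients and $\|E\|\leq\frac12$. Put
\begin{equation}\label{eq:D}
D:=PG+fN=R-fE\,.
\end{equation}
The first expression shows that the coefficients of $D$ are integers and are eventually $s$-periodic. The second, together with~\eqref{eq:basic}, shows that
$$
\|D\|<\tfrac12+\tfrac12\ell(f)\qquad\text{and}\qquad D(\beta)=R(\beta)-f(\beta)E(\beta)=x\,.
$$
An integer $a$ with $2|a|<1+\ell(f)$ belongs to $\A$. Thus $D$ is an eventually periodic $(\beta,\A)$-representation of $x$.
\end{proof}

The proof also determines the possible periods, as well as the set $\Fin_\A(\beta)$ of numbers that can be represented with finitely many non-zero digits.

\begin{coro}\label{c:fin}
Let $\beta$ and $\A$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item A number $x$ has an eventually $s$-periodic $(\beta,\A)$-representation if and only if $(\beta^s-1)x\in\Zbb$. In particular, no other integer alphabet offers $x$ a shorter period.
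\item $\Fin_\A(\beta)=\Zbb$.
\end{enumerate}
\end{coro}

\begin{proof}
If a series $U$ with eventually $s$-periodic integer coefficients represents $x$, then $(X^s-1)U\in\Z[X,X^{-1}]$, whence $(\beta^s-1)x\in\Zbb$. The converse is what the proof of Theorem~\ref{t:main} shows.

In item 2 the inclusion $\subset$ is clear. For $x\in\Zbb$, repeat that proof with both $X^s-1$ and $G$ replaced by $1$. Then $N$, and hence $D$, is a Laurent polynomial.
\end{proof}

\section{Weak greedy expansions}

Theorem~\ref{t:main} gives no control over the position of the first non-zero digit. The following notion from~\cite{BMPV} asks for such control.

\begin{definition}
Let $c>0$. We call a representation $x=\sum_{k\geq-L}a_k\beta^{-k}$ weak greedy with respect to $c$ if $c|\beta|^L\leq|x|$.
\end{definition}

The real case of the next theorem is~\cite[Theorem 18]{BMPV}. For algebraic $\beta\in\C$, the theorem and its converse are due to V\'avra~\cite{Vavra}. We use his observation that an eventually periodic representation can be summed in other embeddings of the field, but we need no valuations.

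\begin{thm}\label{t:wg}
Let $\beta\in\C$, $|\beta|>1$, let $\A\subset\Q(\beta)$ be a finite alphabet, and let $c>0$. Assume that each non-zero $x\in\Q(\beta)$ has an eventually periodic $(\beta,\A)$-representation which is weak greedy with respect to $c$. Then $\beta$ is an algebraic integer, and its conjugates other than $\beta$ and $\overline\beta$ have modulus at most $1$. In particular, if $\beta$ is real, then $|\beta|$ is a Pisot or a Salem number.
\end{thm}

\begin{proof}
Put $t=\beta^{-1}$. If $x\in\Q(\beta)$ and $|x|<c$, the assumption gives $x=\sum_{k\geq1}a_kt^k$ with eventually $s$-periodic digits, for some $s\geq1$. Setting $a_k=0$ for $k\leq0$, we have
\begin{equation}\label{eq:wg}
(1-t^s)\,x=\sum_{k\geq1}(a_k-a_{k-s})\,t^k\,,
\end{equation}
and this sum is finite.

Choose a non-zero $w\in\Z[t]$ with $w\A\subset\Z[t]$, and take $x=1/(nw)$ with an integer $n$ so large that $|x|<c$. Multiplying~\eqref{eq:wg} by $nw$ gives $1-t^s\in t\Z[t]$. Hence $1=b_1t+\dots+b_rt^r$ with $b_i\in\Z$, and multiplication by $\beta^r$ yields a monic equation for $\beta$.

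Now let $\gamma$ be a conjugate with $|\gamma|>1$, and let $\sigma:\Q(\beta)\to\C$ be the embedding with $\sigma(\beta)=\gamma$. Applying $\sigma$ to~\eqref{eq:wg} and dividing by $1-\gamma^{-s}$, we find $\sigma(x)=\sum_{k\geq1}\sigma(a_k)\gamma^{-k}$. Thus $\sigma$ is bounded on $\{x\in\Q(\beta):|x|<c\}$. Being $\Q$-linear, it satisfies $\sigma(x)\to0$ as $x\to0$. Take rational numbers $u_n\to\beta+\overline\beta$ and $v_n\to\beta\overline\beta$. Then $x_n=\beta^2-u_n\beta+v_n\to0$, and so
$$
(\gamma-\beta)(\gamma-\overline\beta)=\lim_{n\to\infty}\sigma(x_n)=0\,.\qedhere
$$
\end{proof}

\section{Comments}\label{s:comments}

Each step in the proof of Theorem~\ref{t:main} has a precedent. Lemma~\ref{l:period} is the generalized Fermat theorem of Kala and V\'avra~\cite[Theorem 3.4]{KV}. They prove it by reducing to prime powers and inducting on the degree, and we have replaced this by a direct count. Its use together with a geometric series goes back to~\cite{BMPV}.

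Bounding digits by reducing the cofactor of $f$ also occurs in~\cite[Lemma 4.2]{KV}, where it handles the numbers $1/n$ in every algebraic base, but not the rest of $\Q(\beta)$. Similarly, producing bounded integer sequences by applying $f$ to bounded real ones is standard in the symbolic coding of group automorphisms; see~\cite{LS}.

Lemma~\ref{l:small} is what lets the rounding reach the whole field. Relations among the powers of $\beta^m$ were used by Frougny, Pelantov\'a and Svobodov\'a~\cite{FrPeSv}, who need one coefficient to exceed the sum of all the others in absolute value. This is impossible when a conjugate lies on the unit circle. We only need a coefficient that is at least as large as each of the others, and every relation has one.

We have not found the bound $\frac12\ell(f)$ in the literature. The explicit alphabets that come from parallel addition are studied in~\cite{DVG}, and they exist only in the absence of conjugates of modulus $1$. For the Salem root of $X^4-X^3-X^2-X+1$, Theorem~\ref{t:main} gives the alphabet $\{-2,\dots,2\}$, which recovers a result of \v{S}\'ima and Savick\'y reported in~\cite{Vavra}. For an even integer base $b\geq2$ the largest digit $b/2$ cannot be lowered. Indeed, with digits $|a|\leq b/2-1$, every represented number lies within $(b/2-1)/(b-1)<\frac12$ of an integer. In other bases a smaller alphabet may suffice, as the balanced ternary system shows.

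Finally, it is asked in~\cite{BMPV} whether the equality $\Fin_\A(\beta)=\Zbb$ rules out conjugates on the unit circle. By Corollary~\ref{c:fin} it does not, since the equality holds for every algebraic base. For algebraic integers, and without an explicit alphabet, this can also be deduced from the theorem of Pelantov\'a and V\'avra~\cite{PV} on integer matrices.

\begin{thebibliography}{9}

\bibitem{BMPV}
S.~Baker, Z.~Mas\'akov\'a, E.~Pelantov\'a, T.~V\'avra,
\emph{On periodic representations in non-Pisot bases},
arXiv:1604.03354 (2016).

\bibitem{DVG}
D.~Dutykh, J.-L.~Verger-Gaugry,
\emph{Alphabets, rewriting trails and periodic representations in algebraic bases},
arXiv:2012.15135.

\bibitem{FrPeSv}
Ch.~Frougny, E.~Pelantov\'a, M.~Svobodov\'a,
\emph{Parallel addition in non-standard numeration systems},
Theoret. Comput. Sci. 412 (2011), 5714--5727.

\bibitem{KV}
V.~Kala, T.~V\'avra,
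\emph{Periodic representations in algebraic bases},
arXiv:1709.04143 (2017).

\bibitem{LS}
E.~Lindenstrauss, K.~Schmidt,
\emph{Symbolic representations of nonexpansive group automorphisms},
arXiv:math/0409257 (2004).

\bibitem{PV}
E.~Pelantov\'a, T.~V\'avra,
\emph{On positional representation of integer vectors},
arXiv:2103.02599 (2021).

\bibitem{Schmidt}
K.~Schmidt,
\emph{On periodic expansions of Pisot numbers and Salem numbers},
Bull. London Math. Soc. 12 (1980), 269--278.

\bibitem{Vavra}
T.~V\'avra,
\emph{Periodic representations in Salem bases},
arXiv:1812.08228 (2018).

\end{thebibliography}

\end{document}
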